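\documentclass[10pt]{amsart}
\usepackage{amsfonts, mathrsfs, amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\ms}[1]{\mathscr #1}
\newcommand{\mf}[1]{\mathfrak #1}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\renewcommand{\P}{\mathbf P}
\newcommand{\G}{\mathbf G}
\newcommand{\m}{\boldsymbol{\mu}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tensor}{\otimes}
\newcommand{\shom}{\ms H\!om}
\newcommand{\send}{\ms E\!nd}
\renewcommand{\H}{\operatorname{H}}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\trd}{trd}
\newcommand{\B}{\mathrm B}
\newcommand{\NMO}{\mathbf{NMO}}
\newcommand{\BLT}{\mathbf{BLT}}
\newcommand{\Az}{\mathbf{Az}}
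\newcommand{\Sh}{\mathbf{Sh}}

\newtheorem{lem}{Lemma}
\numberwithin{lem}{subsection}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}

\title{Blt Azumaya algebras and moduli of log terminal orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We compare flat families of maximal orders on a normal projective surface in
characteristic $0$ with families of Azumaya algebras on an associated stack.
Kulkarni and Lieblich treated terminal Brauer classes. We show that for every
log terminal class the Azumaya families form a closed substack with the same
geometric points, and that this fails for log canonical classes. For orders in
a log terminal division algebra the substack has a compactification with a
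virtual fundamental class. For terminal classes we determine exactly when the
two moduli problems coincide.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Maximal orders on surfaces have a birational geometry parallel to that of log
surfaces \cite{CI}. A Brauer class $\alpha$ over the function field of a normal
surface $X$ determines a boundary $\Delta_\alpha=\sum(1-1/e_D)D$, where $e_D$ is
the ramification index of $\alpha$ along $D$. We call $\alpha$ \emph{log
terminal} or \emph{log canonical} when the pair $(X,\Delta_\alpha)$ is Kawamata
log terminal or log canonical. The terminal classes are much more special: they
occur only on smooth surfaces and have normal crossings ramification. Moduli of
Azumaya algebras and of modules over a fixed order were studied in \cite{L09,HS}.
For terminal classes with simple normal crossings (snc) ramification, Kulkarni
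and Lieblich \cite{KL} introduced the stack $\NMO^\alpha$ of all flat families
of maximal orders of class $\alpha$, the stack $\BLT^\alpha$ of blt Azumaya
algebras on a root stack, and the pushforward morphism
$$\Phi:\BLT^\alpha\to\NMO^\alpha.$$
Their main result is that $\Phi$ is a proper bijection, which they describe as
the inclusion of a closed substack, and that it need not be an isomorphism. They
also sketch the construction of a virtual class on a compactification of
$\BLT^\alpha$.

In this paper we find the natural range of this comparison in characteristic
$0$. We prove that \emph{$\Phi$ is a bijective closed immersion for every log
terminal class on a normal projective surface} (Theorem \ref{T:main}). Thus both
the centre and the ramification curve may be singular, and no condition is placed
on the secondary ramification. The theorem holds in families, and $\Phi$ remains
a closed immersion in every dimension in which there is a smooth stack to work
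on. When the orders lie in a division algebra on a surface, we obtain a
compactification with a deformation invariant virtual class (Theorem
\ref{T:virtual}). One would like to drop the hypothesis on $\alpha$ altogether,
but \emph{the comparison fails for log canonical classes}, already on $\P^2$
(Theorem \ref{T:lc}).

For terminal classes we measure the difference between the two problems. Let
$D_i$ be the components of the ramification divisor, and call a node
\emph{balanced} if its two branches have the same ramification index. We show
that \emph{$\Phi$ is an isomorphism if and only if there is no balanced node and
$\H^0(D_i,\ms O_{D_i}(D_i))=0$ for all $i$} (Theorem \ref{T:criterion}). The
example in \cite{KL} comes from moving the divisor. Balanced nodes give further
deformations, which are trivial away from a point. We also find that
$\NMO^\alpha$ is not algebraic when some $D_i$ moves, contrary to an assertion in
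\cite[\S4.2]{KL}. We therefore never assume that $\NMO^\alpha$ is algebraic, and
our proofs do not depend on that section.

The dictionary between a single order and an algebra on a stack is not new. It
goes back to Reiten and Van den Bergh \cite{RVdB} and is developed in
\cite{KL,FIOS,DD}; see \cite{CI2} for the local structure of log terminal
orders. Our concern is its behaviour in families. The proof of properness in
\cite{KL} uses the decomposition of reflexive modules on an $A_{n-1}$-singularity
into modules of rank $1$, which is unavailable for non-abelian stabilizers. We
replace it by the observation that the depth of a flat family of maximal orders
kills a Kodaira--Spencer class, and then apply the classical principle that a
coherent sheaf with a connection is locally free. Deformations of orders with
nodal discriminant are also studied in the manuscript of Artin and de Jong
\cite{AdJ}, and we claim no novelty for the local deformation at a balanced node,
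which is the quantum Weyl algebra.

Section \ref{sec:orders} sets up the dictionary in a form that works over a
base, and Section \ref{sec:moduli} defines the moduli problems. In Section
\ref{sec:relations} we prove that $\Phi$ is a closed immersion and give the log
canonical examples. Section \ref{sec:terminal} treats terminal classes, and
Section \ref{sec:virtual} treats the compactification. Throughout, $k$ is an
algebraically closed field of characteristic $0$, test schemes are Noetherian
$k$-schemes, and orders and Azumaya algebras have a fixed degree $n\geq2$.

\section{Maximal orders and Azumaya algebras on stacks}\label{sec:orders}

\subsection{Standard orders along a divisor}\label{sec:standard}

Let $O$ be a strictly Henselian local $k$-algebra and $u$ a non-zerodivisor in
its maximal ideal. Let $\m_e$ act on $P=O[z]/(z^e-u)$ by scaling $z$. Given an
$n$-dimensional representation $W$ of $\m_e$, in which the characters have
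multiplicities $m_1,\ldots,m_e$, put
$$B=\End(W)\tensor_kP,\qquad A=B^{\m_e},\qquad
A^\vee=\{a\in A[1/u]:\trd(aA)\subset O\}.$$
Here $\trd$ is the reduced trace of the Azumaya algebra $A[1/u]$. Note that
$B[1/u]=A[1/u]\tensor_OP$. We call $A$ \emph{standard of index $e$} if $W$ is a
multiple of the regular representation.

\begin{lem}\label{L:standard}
We have $A^\vee=(z^{1-e}B)^{\m_e}$, and $A^\vee/A$ is free of rank
$n^2-\sum m_i^2$ over $O/(u)$. If $A$ is standard, then
\begin{enumerate}
\item $(z^mB)^{\m_e}$ is the $m$th power of the invertible $A$-bimodule
$(zB)^{\m_e}$ for every $m\in\Z$;
\item $B$ is the $P$-subalgebra of $A[1/u]\tensor_OP$ generated by
$z^{e-1}A^\vee$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $E_j\subset\End(W)$ be the eigenspace for which $z^jE_j$ is invariant. The
trace pairs $E_j$ perfectly with $E_{-j}$, so
$$A=\bigoplus_{j=0}^{e-1}z^jE_j\tensor O,\qquad
A^\vee=\bigoplus_{j=0}^{e-1}z^{-j}E_{-j}\tensor O.$$
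Since $\dim E_0=\sum m_i^2$, this gives the first two assertions. If $A$ is
standard there is $c\in E_1$ with $c^e=1$. Then $\varpi=zc$ lies in $A$ and
$z^mB=\varpi^mB=B\varpi^m$. Hence $(z^mB)^{\m_e}=\varpi^mA=A\varpi^m$, which is
(1). In particular $z^{e-1}A^\vee=cA$. The eigenspaces of $B$ are the subspaces
$c^mA$, and (2) follows.
\end{proof}

We use two classical facts. An order on a normal variety is maximal if and only
if it is reflexive and maximal at all points of codimension $1$ \cite{AG}. A
maximal order over a discrete valuation ring containing $k$, whose Brauer class
has ramification index $e$, becomes over the strict Henselization the hereditary
order with $e$ blocks of equal size, that is, the standard order of index $e$
(see \cite[\S39]{Reiner}, \cite[\S2]{CI}).

\subsection{Smooth models}\label{sec:models}

\begin{defn}\label{D:model}
Let $S$ be a $k$-scheme of finite type. A \emph{smooth model} over $S$ is a pair
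$(\ms X,\alpha)$ as follows.
\begin{enumerate}
\item $f:\ms X\to S$ is a smooth proper Deligne--Mumford stack with
geometrically connected fibres of dimension $d\geq2$. Its coarse space
$\pi:\ms X\to X$ is a scheme, and the largest open $U\subset X$ over which $\pi$
is an isomorphism is dense in every fibre.
\item $\alpha\in\Br(U)$, and for each geometric point $s\to S$ and each prime
divisor $D\subset X_s$, the ramification index of $\alpha_s$ along $D$ is the
order of the generic stabilizer of $\ms X_s$ over $D$.
\end{enumerate}
\end{defn}

The functor $\pi_\ast$ is exact on quasi-coherent sheaves, commutes with base
change, and preserves coherence, flatness over the base, and reflexivity.

If $X\to S$ is smooth and proper and $\alpha$ is ramified to constant order $e_i$
along the components $D_i$ of a relative snc divisor, the product of the root
constructions of order $e_i$ along the $D_i$ is a smooth model. This includes
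the setting of \cite{KL}. (Roots of order $n$ are also used there, but the
algebras considered are pulled back from the roots of order $e_i$.) For surfaces
the general case is as follows.

\begin{lem}\label{L:klt}
A Brauer class $\alpha$ on the function field of a normal projective surface $X$
over $k$ has a smooth model with coarse space $X$ if and only if it is log
terminal.
\end{lem}
\begin{proof}
A smooth model has canonical class $\pi^\ast(K_X+\Delta_\alpha)$, and the
property of being klt ascends and descends along finite crepant covers
\cite[\S2.3]{Kollar}. This gives necessity. If the pair is klt, the stack
$$\Big[\Spec_X\bigoplus_{m\in\Z}\ms O_X(mK_X+\lfloor m\Delta_\alpha\rfloor)
\Big/\G_m\Big]$$
is locally the quotient of an index one cover by a cyclic group. It therefore has
generic stabilizer of order $e_D$ over each $D$ and has Du Val singularities
\cite[\S2.3]{Kollar}. These are quotient singularities, so its canonical stack
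\cite{GS} is smooth, and agrees with it in codimension $1$.
\end{proof}

\subsection{Globalization}\label{sec:global}

Fix a smooth model and a morphism $T\to S$. If $O$ is the strict Henselization of
$X_T$ at a point $x$, then $\ms X_T\times_{X_T}\Spec O=[\Spec P/G]$, where $G$ is
the stabilizer and $P$ is a strict local ring of a smooth $T$-scheme. As $G$ is
linearly reductive and $P$ is Henselian, an Azumaya algebra on this stack is
determined by its fibre at the closed point. Thus it has the form
$\End(W)\tensor_kP$ for a projective representation $W$ of $G$.

Suppose that $x$ has codimension $1$ in its fibre. The fibre of $P$ is a discrete
valuation ring on which $G$ acts faithfully, and trivially on the residue field.
So $G\cong\m_e$, and $W$ lifts to a linear representation. Choose an eigenvector
$z\in P$ lifting a uniformizer and let $u=z^e$. The map $O[z]/(z^e-u)\to P$ is an
isomorphism on the fibre, hence an isomorphism by flatness, and $u$ is a
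non-zerodivisor. We are thus in the situation of Section \ref{sec:standard}.
Following \cite{KL}, an algebra is \emph{blt} if at every such $x$ it is Azumaya
and $W$ is a multiple of the regular representation. A \emph{reflexive Azumaya
algebra} on a geometric fibre is a reflexive coherent algebra that is Azumaya in
codimension $1$.

\begin{prop}\label{P:field}
Let $s\to S$ be a geometric point. Every reflexive Azumaya algebra of class
$\alpha_s$ on $\ms X_s$ is blt, and $\pi_\ast$ is an equivalence from the
groupoid of these algebras to the groupoid of maximal orders of class $\alpha_s$
on $X_s$. If $d=2$, all of these algebras are Azumaya.
\end{prop}
\begin{proof}
Let $\ms A$ be such an algebra. Localize $A=\pi_\ast\ms A$ at a point of
codimension $1$ with ramification index $e$, and embed it in a maximal order
$A'$. Then $A\subset A'\subset A'^\vee\subset A^\vee$. By Lemma \ref{L:standard},
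$A'^\vee/A'$ has length $n^2-n^2/e$ and $A^\vee/A$ has length $n^2-\sum m_i^2$.
Since $\sum m_i^2\geq n^2/e$, equality holds throughout. Thus $A=A'$ and every
$m_i$ is $n/e$. So $\ms A$ is blt and $\pi_\ast\ms A$ is maximal.

Conversely, let $A$ be a maximal order. Over each point of codimension $1$, take
the subalgebra of the generic algebra generated over $\ms O_{\ms X_s}$ by
$z^{e-1}A^\vee$, where $(z)$ is the ideal of the reduced divisor. By Lemma
\ref{L:standard} it is Azumaya with invariants $A$. The intersection of these
algebras is a reflexive Azumaya algebra, and by the same lemma this construction
is inverse to $\pi_\ast$.

On a regular surface a reflexive sheaf is locally free. A locally free algebra
$\ms A$ fails to be Azumaya exactly along the zero locus of the determinant of
$\ms A\tensor\ms A^\circ\to\send(\ms A)$, which is a divisor. This gives the last
assertion.
\end{proof}

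Apart from its last paragraph, this proof uses only points of codimension at most
$1$. It applies equally to a normal stack with the correct generic stabilizers.

\begin{prop}\label{P:ff}
Let $V\to X_T$ be \'etale and let $\ms A,\ms A'$ be blt Azumaya algebras on
$\ms X_T\times_{X_T}V$. Then
$\Isom(\ms A,\ms A')\to\Isom(\pi_\ast\ms A,\pi_\ast\ms A')$ is bijective.
\end{prop}
\begin{proof}
The preimage of $U$ is schematically dense, so the map is injective. An
isomorphism $\pi_\ast\ms A\to\pi_\ast\ms A'$ gives an isomorphism $\phi$ from
$\ms A$ to $\ms A'$ over $U$. It preserves the reduced trace, hence the modules
$A^\vee$. By Lemma \ref{L:standard}(2), $\phi$ extends across each point that has
codimension $1$ in its fibre. The remaining closed set has codimension at least
$2$ in every fibre, and $\ms A$ and $\ms A'$ are locally free. So $\phi$ and its
inverse extend everywhere.
\end{proof}

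\section{Moduli}\label{sec:moduli}

\subsection{Na\"\i ve families and blt families}

Fix a smooth model $(\ms X,\alpha)$ over $S$.

\begin{defn}[\cite{KL}]
The objects of $\NMO^\alpha$ over $T$ are the $T$-flat coherent algebras on $X_T$
whose geometric fibres are maximal orders of class $\alpha$; we call them
\emph{na\"\i ve families}. The objects of $\BLT^\alpha$ over $T$ are the blt
Azumaya algebras on $\ms X_T$ whose geometric fibres have class $\alpha$.
\end{defn}

By Proposition \ref{P:field}, the blt condition follows from the condition on the
Brauer class, and $\pi_\ast$ defines a morphism
$\Phi:\BLT^\alpha\to\NMO^\alpha$. By Proposition \ref{P:ff}, it is fully
faithful.

The stack $\Az=\Hom_S(\ms X,\B\mathrm{PGL}_n)$ of all Azumaya algebras of degree
$n$ is algebraic and locally of finite type over $S$ \cite[Theorem 1.2]{HR}. When
$S=\Spec k$, the class of an Azumaya algebra in $\H^2(\ms X,\m_n)$ is locally
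constant in families, so $\BLT^\alpha$ is open and closed in $\Az$.

\subsection{Koll\'ar's condition}\label{sec:kollar}

The dualizing bimodule $\omega_A=\shom(A,\omega_{X_T/T})$ of a na\"\i ve family
is invertible away from a set of codimension at least $2$ in each fibre. Let
$\omega_A^{[m]}$ be the pushforward of its $m$th power from the complement of
this set. We say that $A$ satisfies \emph{Koll\'ar's condition} if every
$\omega_A^{[m]}$ is flat and commutes with base change. If $A=\pi_\ast\ms A$ for
a blt family $\ms A$, then Lemma \ref{L:standard} and the ramification formula
give
\begin{equation}\label{E:omega}
\omega_A^{[m]}=\pi_\ast(\ms A\tensor\omega_{\ms X_T/T}^{\tensor m}).
\end{equation}
Indeed, the two sides agree at the points of codimension $1$ of the fibres, and
the right side is flat with reflexive fibres. So $A$ satisfies Koll\'ar's
condition.

\section{Relations among the moduli problems}\label{sec:relations}

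\subsection{A criterion for a reflexive algebra to be Azumaya}

\begin{lem}\label{L:key}
Let $(P,\mf m)$ be a regular local ring of dimension at least $3$ containing
$\mathbf Q$, with an action of a finite group $G$. Suppose that $P$ has a
$G$-invariant derivation $\partial$ with $\partial t=1$ for some $t\in\mf m$. Let
$B$ be a $G$-equivariant finite $P$-algebra that is reflexive and is Azumaya on
the punctured spectrum $V$. If $\H^2_{\mf m}(B)^G=0$, then $B$ is Azumaya.
\end{lem}
\begin{proof}
\'Etale locally on $V$, the algebra $B$ is a matrix algebra, so $\partial$ extends
locally to a derivation of $B$. Two extensions differ by an inner derivation. The
extensions thus form a torsor under $B/P$ on $V$, and its class lies in
$\H^1(V,B/P)^G$. The reduced trace makes $B/P$ an equivariant direct summand of
$B$ on $V$, and $\H^1(V,B)^G=\H^2_{\mf m}(B)^G=0$. Hence $\partial$ extends to a
derivation $\nabla$ of $B|_V$, and so of $B=\Gamma(V,B)$.

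Let $I$ be the Fitting ideal of $B$ that defines its non-free locus. The
automorphism $1+\eps\nabla$ of $B[\eps]$ is semilinear over the automorphism
$1+\eps\partial$ of $P[\eps]$. So $1+\eps\partial$ preserves $I[\eps]$, that is,
$\partial I\subset I$. As $B$ is locally free on $V$, the ideal $I$ contains some
power $t^r$, and therefore contains $\partial^r(t^r)=r!$. Thus $B$ is free. Its
non-Azumaya locus is then a divisor disjoint from $V$, so it is empty.
\end{proof}

\subsection{Proof that $\Phi$ is a closed immersion}

\begin{prop}\label{P:valuative}
Let $R=K[[t]]$ with $K$ algebraically closed, let $\Spec R\to S$ be a morphism,
and let $A\in\NMO^\alpha(R)$. If the generic fibre $A_\eta$ is the pushforward of
an Azumaya algebra $\ms A_\eta$ on $\ms X_\eta$, then $\ms A_\eta$ extends to an
Azumaya algebra $\ms A$ on $\ms X_R$ with $\pi_\ast\ms A=A$.
\end{prop}
\begin{proof}
The open set $U'\subset U_R$ where $A$ is Azumaya contains the generic point of
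the special fibre. Glue $A|_{U'}$ to $\ms A_\eta$. The complement of
$U'\cup\ms X_\eta$ in the regular stack $\ms X_R$ has codimension at least $2$,
so the result extends uniquely to a reflexive algebra $\ms A$. Since $A$ is flat
and $A/tA$ is reflexive, $A$ has depth at least $2$ along this complement.
Therefore $\pi_\ast\ms A=A$.

Suppose that $\ms A$ is not Azumaya, and let $x\in X_R$ be a generic point of the
image of its non-Azumaya locus. It lies in the special fibre. It has codimension
at least $3$ in $X_R$, by the last paragraph of the proof of Proposition
\ref{P:field}. Hence $A/tA$ has depth at least $2$ at $x$, and $A$ has depth at
least $3$.

Write $\ms X_R$ over the strict Henselization at $x$ as $[\Spec P/G]$, and let
$B$ be the equivariant $P$-algebra given by $\ms A$. It is Azumaya on the
punctured spectrum, and $\H^2_{\mf m}(B)^G=\H^2_{\mf m^G}(B^G)=0$ by the depth
bound. The ring $P$ is ind-\'etale over a polynomial ring over $R$, so $d/dt$
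extends to a derivation of $P$. Averaging makes it $G$-invariant. Lemma
\ref{L:key} shows that $B$ is Azumaya, a contradiction.
\end{proof}

\begin{thm}\label{T:main}
For every smooth model $(\ms X,\alpha)$, the morphism
$\Phi:\BLT^\alpha\to\NMO^\alpha$ is representable by closed immersions. If $d=2$,
it is bijective on geometric points. In particular, $\Phi$ is a bijective closed
immersion for every log terminal Brauer class on a normal projective surface.
\end{thm}
\begin{proof}
Let $A\in\NMO^\alpha(T)$ and $Z=T\times_{\NMO^\alpha}\BLT^\alpha$. An Azumaya
algebra whose pushforward is a pullback of $A$ automatically has class $\alpha$.
So $Z$ is the fibre product of $T$ and $\Az$ over the stack of flat coherent
algebras on $X$. The diagonal of the latter stack is representable and of finite
type, so $Z$ is algebraic and locally of finite type over $T$. By Proposition
\ref{P:ff}, $Z\to T$ is a monomorphism.

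We claim that $Z$ is quasi-compact. By Noetherian induction we may assume that
$T$ is integral, and we may shrink it. The construction in Proposition
\ref{P:field} commutes with field extensions, so it gives a reflexive algebra on
the generic fibre of $\ms X_T$. After shrinking $T$, this spreads out to a flat
family $\ms A$ of reflexive Azumaya algebras with $\pi_\ast\ms A\cong A$, whose
non-Azumaya locus is either empty or surjects onto $T$. In the first case $Z=T$.
In the second case $Z$ is empty, by Proposition \ref{P:field}. This proves the
claim.

Thus $Z\to T$ is a monomorphism of finite type. The valuative criterion may be
checked after extending the discrete valuation ring, hence on rings $K[[t]]$,
where it is Proposition \ref{P:valuative}. So $Z\to T$ is a proper monomorphism,
and hence a closed immersion. The remaining assertions follow from Proposition
\ref{P:field} and Lemma \ref{L:klt}.
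\end{proof}

\begin{cor}\label{C:reduced}
If $\alpha$ is a log terminal class on a normal projective surface, every
na\"\i ve family over a reduced base is the pushforward of a unique blt family,
and so satisfies Koll\'ar's condition.
\end{cor}
\begin{proof}
A surjective closed immersion into a reduced scheme is an isomorphism.
\end{proof}

\subsection{Proof that $\Phi$ need not be proper for log canonical classes}

If $\alpha$ is not log terminal, there is no smooth model. One can still take a
normal Deligne--Mumford stack $\ms X$ with coarse space $X$ that agrees with the
root construction away from finitely many points; we call this a \emph{normal
model}. Define $\BLT^\alpha$ using flat families of reflexive Azumaya algebras on
$\ms X$. Then $\Phi$ is still bijective on geometric points, by Proposition
\ref{P:field}. For such a family $\ms A$ and any invertible sheaf $\ms L$ on
$\ms X$, the sheaf $\pi_\ast(\ms A\tensor\ms L)$ is flat with reflexive fibres.
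In particular, \eqref{E:omega} and Koll\'ar's condition hold if $\omega_{\ms X}$
is invertible.

\begin{thm}\label{T:lc}
There are log canonical classes on $X=\P^2$, each ramified along five lines, with
the following properties.
\begin{enumerate}
\item There is a na\"\i ve family $A$ of degree $12$ over a smooth curve such
that $\omega_A^{[2]}$ does not commute with base change. Consequently $\Phi$ is
not proper for any normal model with invertible canonical sheaf.
\item The class is that of a quaternion division algebra, and for $n=2$ the
morphism $\Phi$ is not proper for the product of the root constructions along the
five lines.
\end{enumerate}
\end{thm}
\begin{proof}
Let $u,v$ be affine coordinates with origin $o$, let $D_\infty$ be the line at
infinity, and let $j:X^\circ=X\setminus\{o\}\to X$ be the inclusion. Put $e=3$ in
(1) and $e=2$ in (2). Let $E$ be an elliptic curve on which $\m_e$ acts
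faithfully by group automorphisms. Then $\ms C=[E/\m_e]$ is the root construction
of order $e$ on $\P^1$ at three, respectively four, points. Write $\mf c_i$ for
the reduced stacky points, $l_i$ for the corresponding linear forms in $u,v$, and
$D_i$ for the line $l_i=0$.

Each class below has ramification index $e$ along five lines, including the $D_i$
and $D_\infty$, and these have normal crossings away from $o$. Since
$\Delta_\alpha$ has multiplicity $2$ at the ordinary multiple point $o$, the
class is log canonical. Let $\ms X$ be the product of the five root
constructions, with root divisors $\ms D_i$. It is a normal local complete
intersection, and its restriction $\ms X^\circ$ to $X^\circ$ is smooth.
Projection from $o$ lifts to $q:\ms X^\circ\to\ms C$.

If $T$ is a smooth curve and $G$ is a vector bundle on $\ms C\times T$, then near
$o$ the sheaf $j_\ast\pi_\ast q^\ast G$ is given by the finite graded module
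$$\Gamma_\ast(G)=\bigoplus_{m\in\Z}\pr_{T\ast}G(m),$$
where $\ms O(1)$ is pulled back from $\P^1$. It is flat over $T$. By cohomology
and base change, its formation commutes with passage to fibres (equivalently, its
fibres are reflexive) if and only if $h^0(\ms C,G_t(m))$ is independent of $t$
for every $m$.

\emph{Proof of} (1). Choose a linear form $l_4$ proportional to none of
$l_1,l_2,l_3$. Put $g=l_1l_2l_3^2$ and $h=1+l_4$, and let $\alpha$ be the symbol
$(g,h)$ of degree $3$. Along $D_1,D_2,D_3$ its residue is a power of $h$ prime to
$3$. Along $D_4=\{h=0\}$ it is $g^{\pm1}$, and along $D_\infty$ it is
$(g/l_4^4)^{\pm1}$. None of these is a cube on the line in question, so all five
indices are $3$. On $\ms X$ the divisors of $g$ and $h$ are divisible by $3$.
Hence the symbol extends to an Azumaya algebra $\ms B$ on $\ms X$, with
underlying sheaf $\bigoplus_{0\leq a,b\leq2}\ms L_g^a\tensor\ms L_h^b$, where
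$\ms L_g=\ms O(\frac13\operatorname{div}g)$ and
$\ms L_h=\ms O(\frac13\operatorname{div}h)$. On a punctured neighbourhood of $o$,
the sheaf $\ms L_h$ is trivial and $\ms L_g\cong q^\ast L$, where
$L=\ms O_{\ms C}(\mf c_1+\mf c_2+2\mf c_3)$ has degree $4/3$.

Let $\widehat E=\Pic^0(E)$ and $T=\widehat E/\m_3$. Let $Z_t\subset\widehat E$ be
the scheme-theoretic fibre over $t$, and write $0\in T$ for the image of the
origin. Let $\rho$ be the character of $\m_3$ on the cotangent space of
$\widehat E$ at the origin. As the tangent space is $\H^1(E,\ms O_E)$, we have
$\omega_E\cong\ms O_E\tensor\rho$. The Fourier--Mukai equivalence \cite{Mukai} is
$\m_3$-equivariant. It takes the flat family of equivariant sheaves
$$\ms O_{Z_t}\oplus(k(0)\tensor\rho),\qquad t\in T,$$
to a vector bundle $F$ of rank $4$ on $\ms C\times T$. On $E$, each $F_t$ is an
iterated extension of line bundles of degree $0$.

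The representation $\H^0(\ms O_{Z_t})$ is regular for every $t$. The two summands
above have disjoint supports unless $t=0$. In that case
$\ms O_{Z_0}=k[s]/(s^3)$ with $s$ of character $\rho$, so
$$\Hom(\ms O_{Z_0},k(0)\tensor\rho)=\rho,\qquad
\Hom(k(0)\tensor\rho,\ms O_{Z_0})=\rho^{-1}\tensor\rho^2=\rho.$$
Thus $\End_E(F_t)$ is the sum of the regular and trivial representations when
$t\ne0$, and it acquires two more copies of $\rho$ at $t=0$. Taking invariants,
\begin{equation}\label{E:jump}
h^0(\ms C,\send F_t)=2\ \text{ for all }t,\qquad
h^0(\ms C,\send F_t\tensor\omega_{\ms C}^{\tensor2})=
\begin{cases}1,&t\neq0,\\3,&t=0.\end{cases}
\end{equation}
If $M$ is a line bundle of non-zero degree on $\ms C$, then
$\send F_t\tensor M$ has cohomology in a single degree, determined by the sign of
$\deg M$. So its $h^0$ is also independent of $t$.

Put $\ms A=q^\ast\send(F)\tensor\ms B$ on $\ms X^\circ\times T$ and
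$A=j_\ast\pi_\ast\ms A$. Near $o$, the sheaf $A$ is a sum of copies of
$\Gamma_\ast(\send F\tensor L^a)$ with $0\leq a\leq2$. The degree of $L^a(m)$
vanishes only for $a=m=0$. Hence $A$ is flat with reflexive fibres, and by
Proposition \ref{P:field} it is a na\"\i ve family. On the other hand,
$\omega_{\ms X}\cong q^\ast\omega_{\ms C}$ on a punctured neighbourhood of $o$.
By \eqref{E:omega} on $X^\circ$, the sheaf $\omega_A^{[2]}$ has
$\Gamma_\ast(\send F\tensor\omega_{\ms C}^{\tensor2})$ as a direct summand near
$o$. By \eqref{E:jump}, it does not commute with base change at $t=0$. The jump
persists over any extension of the discrete valuation ring $\ms O_{T,0}$, while
the generic fibre of $A$ does lift to $\BLT^\alpha$. So the valuative criterion
fails.

\emph{Proof of} (2). Let $p:E\to\ms C$ be the quotient map, and take the origin
of $E$ to lie over $\mf c_1$. Let $T\subset E$ be a neighbourhood of the origin
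and $N$ the line bundle on $E\times T$ with fibres $N_t=\ms O_E(t)$. After
shrinking $T$, its norm to $\ms C\times T$ is $\ms O(1)$. We have
$q^\ast\ms O(1)\cong\ms O(2\ms D_\infty)$. So on the \'etale double cover
$\ms Y=(\ms X^\circ\times_{\ms C}E)\times T$ of $\ms X^\circ\times T$, the line
bundle $N'=q^\ast N(-\ms D_\infty)$ has trivial norm. It defines a cyclic Azumaya
algebra $\ms A=\ms O_{\ms Y}\oplus N'$ of degree $2$.

The class of $\ms A_t$ is the symbol $(l_1l_2l_3l_4,\lambda_t)$, where
$\lambda_t$ is a linear form vanishing at the image of $t$ in $\P^1$. Changing
the linear form changes the symbol by a class pulled back from the function field
of $\P^1$, which is zero by Tsen's theorem. So the class $\alpha$ is independent
of $t$. Computing residues with a general linear form shows that it is ramified
exactly along $D_1,\ldots,D_4,D_\infty$. In particular it is the class of a
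division algebra.

Near $o$, the sheaf $A=j_\ast\pi_\ast\ms A$ is
$\Gamma_\ast(p_\ast\ms O_E)\oplus\Gamma_\ast(p_\ast N)$. Since $N_t(m)$ has odd
degree on $E$, its $h^0$ is constant, and $A$ is a na\"\i ve family. But
$j_\ast\pi_\ast(\ms A(\ms D_1))$ has the summand
$\Gamma_\ast((p_\ast N)(\mf c_1))$. Its part of degree $-1$ corresponds to the
line bundles $\ms O_E(t-0)$, whose $h^0$ jumps at the origin. By Proposition
\ref{P:ff}, a lift of $A$ to $\ms X$ would restrict to $\ms A$ on $\ms X^\circ$,
so no lift exists. As in (1), the valuative criterion fails.
\end{proof}

\section{The difference between the moduli problems for terminal classes}
\label{sec:terminal}

In this section $X$ is a smooth projective surface over $k$, the index of
$\alpha$ divides $n$, and $\alpha$ is terminal with snc ramification divisor
$D=\sum D_i$. Being terminal means that at a node of $D$ with indices
$e_i\leq e_j$ we have $e_i\mid e_j$, and the cyclic covers of $D_i$ and $D_j$
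defined by the residues of $\alpha$ have ramification index $e_i$ at that node
\cite[Definition 2.5]{CI}. The node is \emph{balanced} if $e_i=e_j$. We let
$\ms X$ be the product of the root constructions.

\subsection{Local deformations}

Let $A=\pi_\ast\ms A$ be a maximal order of class $\alpha$. It is locally free.
So over an affine open $\Spec O\subset X$, its first order deformations as an
$O$-algebra are classified by the Hochschild cohomology group $\HH^2_O(A)$. These
groups form a coherent sheaf $\ms T^1$. It is supported on $D$, and its formation
commutes with \'etale base change.

By Section \ref{sec:global}, near any closed point $A$ is \'etale locally
isomorphic to a model
$$A_0=(\End(W)\tensor P)^G,\qquad P=k[x,y],\qquad O=k[u,v],\qquad
u=x^a,\quad v=y^b.$$
Here $G=\m_a\times\m_b$ with $a\mid b$, we have $a>1$ exactly at the nodes, and
$W$ is a projective representation of $G$. Let $\gamma:G\times G\to k^\times$ be
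its commutator pairing and $P\ast G$ the corresponding twisted group algebra.

\begin{lem}\label{L:model}
The pairing $\gamma$ has order $a$, and $A_0$ is Morita equivalent over $O$ to
$P\ast G$. If $a=b$, then $A_0$ is a matrix algebra over
$$Q_0=k\langle\xi,\eta\rangle/(\eta\xi-\zeta\xi\eta),$$
where $\xi^a=u$, $\eta^a=v$, and $\zeta$ is a primitive $a$th root of unity.
\end{lem}
\begin{proof}
Lift generators of the two factors of $G$ to $g_1,g_2\in\mathrm{GL}(W)$ with
$g_1^a=g_2^b=1$. Their commutator is a root of unity of some order $a'\mid a$. An
irreducible summand $W_0$ of $W$ has dimension $a'$. The algebra
$(\End(W_0)\tensor k(x,y))^G$ is generated by invariant elements $g_2x^{ia/a'}$
and $g_1y^{i'b/a'}$, with $i,i'$ prime to $a'$. It is therefore a symbol algebra
$(u^i,v^{i'})$ of degree $a'$, whose residues ramify to order $a'$ at the origin.
As $\alpha$ is terminal, $a'=a$.

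Now for any eigenvector $w$ of $g_2$, the vectors $w,g_1w,\ldots,g_1^{a-1}w$ have
distinct eigenvalues. They span an irreducible representation determined by the
eigenvalue of $w$, and all irreducible representations with the given cocycle are
of this form. By the blt condition, every $b$th root of unity is an eigenvalue of
$g_2$ on $W$. So $W$ contains every irreducible representation, and $W\tensor P$
is a progenerator over $P\ast G$ with endomorphism ring $A_0$. If $a=b$, then $W$
is a multiple of $W_0$, and $(\End(W_0)\tensor P)^G$ is generated by invariant
elements $\xi$ and $\eta$ that are $x$ and $y$ times suitable powers of $g_2$ and
$g_1$.
\end{proof}

The next computation is standard for twisted group algebras; compare \cite{CGW}.

\begin{lem}\label{L:HH}
The $O$-torsion submodule of $\HH^2_k(A_0)$ has length at most $1$, and it
vanishes unless $a=b>1$.
\end{lem}
\begin{proof}
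By Morita invariance and the Koszul resolution of $P$,
$$\HH^2_k(A_0)\cong\HH^2_k(P,P\ast G)^G\cong\bigoplus_{g\in G}
\Big(P/(x-gx,\,y-gy)\cdot g\tensor\partial_x\wedge\partial_y\Big)^G,$$
where $h\in G$ acts on the symbol $g$ by $\gamma(h,g)$. The summand for $g=1$ is
torsion free. If $g$ is a reflection, then $g$ acts on its own summand by the
scalar $\det(g)^{\pm1}\neq1$, so there are no invariants. For any other $g$, the
summand is a line before taking invariants, and it is invariant exactly when the
character $\gamma(-,g)$ cancels that of $\partial_x\wedge\partial_y$. The first
character has order dividing $a$ and the second has order $b$. So this requires
$a=b$, in which case $\gamma$ is perfect and there is at most one such $g$.
\end{proof}

\begin{prop}\label{P:T1}
There is an isomorphism
$$\ms T^1\cong\bigoplus_i\ms O_{D_i}(D_i)\oplus
\bigoplus_{p\text{ balanced}}k(p).$$
\end{prop}
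\begin{proof}
Given a local vector field $\partial$, choose a $k$-linear map $\nabla:A\to A$
with $\nabla(ca)=c\nabla(a)+\partial(c)a$ for $c\in O$. Its Hochschild coboundary
is $O$-bilinear, and its class defines an $\ms O_X$-linear map
$\kappa:T_X\to\ms T^1$. The kernel consists of the vector fields that extend
locally to derivations of $A$. Such a field preserves the discriminant ideal, so
it is tangent to $D$. Conversely, in the local model every vector field tangent
to $D$ lifts to an invariant derivation of $P$, and hence to $A_0$. The image of
$\kappa$ is therefore
$$T_X/T_X(-\log D)=\bigoplus_i\ms O_{D_i}(D_i).$$

Suppose that a normalized $O$-bilinear cocycle on $A_0$ is the coboundary of a
$k$-linear map $\nabla$. The cocycle vanishes when either argument lies in $O$.
So for $c\in O$ and $a\in A_0$,
$$\nabla(ca)=c\nabla(a)+\nabla(c)a=\nabla(a)c+a\nabla(c).$$
Thus $\nabla(c)$ is central, $\nabla|_O$ is a vector field, and the class lies in
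the image of $\kappa$. It follows that the cokernel of $\kappa$, which is torsion,
embeds in $\HH^2_k(A_0)$. By Lemma \ref{L:HH}, it is supported at the balanced
nodes, with length at most $1$ at each. Since the image of $\kappa$ has no
subsheaf of finite length, it remains to find a non-zero section of $\ms T^1$
supported at each balanced node.

By Lemma \ref{L:model} and Morita invariance, we may work with $Q_0$. Consider
$$Q=k[\eps]\langle\xi,\eta\rangle/(\eta\xi-\zeta\xi\eta-\eps).$$
The monomials $\xi^i\eta^j$ form a basis over $k[\eps]$. As
$1+\zeta+\cdots+\zeta^{a-1}=0$, the elements $u=\xi^a$ and $v=\eta^a$ are
central. So $Q$ is a deformation of the $O$-algebra $Q_0$. After inverting $u$,
the element $\eta'=\eta-\eps(1-\zeta)^{-1}\xi^{-1}$ satisfies
$\eta'\xi=\zeta\xi\eta'$ and $\eta'^a=\eta^a$, so the deformation becomes
trivial. The same holds after inverting $v$. But the character $\xi,\eta\mapsto0$
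of $Q_0$ does not lift to a homomorphism $Q\to k[\eps]$, since the defining
relation would give $\eps=0$. So the deformation is non-trivial at the origin.
\end{proof}

\subsection{Unobstructed algebras}

We adapt an argument of de Jong \cite[Proposition 3.2]{dJ}, whose use on root
stacks is suggested in \cite[\S5.5]{KL}.

\begin{lem}\label{L:unobstructed}
There is $\ms A\in\BLT^\alpha(k)$ with $\H^2(\ms X,\ms A/\ms O)=0$.
\end{lem}
\begin{proof}
Maximal orders of class $\alpha$ and degree $n$ exist, so $\BLT^\alpha(k)$ is
non-empty. Choose $\ms A=\send(V)$ in it with $h^2(\ms A/\ms O)$ minimal, where
$V$ is a twisted vector bundle. By Serre duality, $\H^2(\ms A/\ms O)$ is dual to
the space of traceless maps $V\to V\tensor\omega_{\ms X}$. Suppose that $\phi$ is
a non-zero such map.

Let $C\subset X$ be a smooth ample curve, transverse to $D$ and avoiding its
nodes, on which $\phi$ is not identically zero. Its preimage $\ms C$ is a smooth
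orbifold curve, and $\Br(\ms C)=0$ by Tsen's theorem. So we may regard
$V|_{\ms C}$ as an ordinary vector bundle. By the blt condition it contains the
trivial character at each stacky point. Let $L$ be the pullback of a line bundle
of very large degree on $C$. Then
$\Hom(L,V\tensor\omega_{\ms X}(C)|_{\ms C})=0$, and since $n\geq2$ a general map
$V|_{\ms C}\to L$ is surjective. Its kernel is not preserved by $\phi$, because a
non-zero traceless matrix does not preserve a general hyperplane.

Let $V'=\ker(V\to L)$. It is locally free and $\send(V')\in\BLT^\alpha(k)$. For
any $\psi:V'\to V'\tensor\omega_{\ms X}$, the composite
$$V(-C)\subset V'\xrightarrow{\psi}V'\tensor\omega_{\ms X}\to
V\tensor\omega_{\ms X}|_{\ms C}$$
kills $V'(-C)$. It thus factors through $L(-C)$, and so vanishes. Hence $\psi$
extends to a map $V\to V\tensor\omega_{\ms X}$ preserving $V'$. The traceless
maps for $V'$ therefore form a subspace of those for $V$ that does not contain
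$\phi$. This contradicts minimality.
\end{proof}

\subsection{When $\Phi$ is an isomorphism}

\begin{thm}\label{T:criterion}
For $\ms A\in\BLT^\alpha(k)$ and $A=\pi_\ast\ms A$, there is an exact sequence
$$0\to T_{\ms A}\BLT^\alpha\xrightarrow{d\Phi}T_A\NMO^\alpha\to
\bigoplus_i\H^0(D_i,\ms O_{D_i}(D_i))\oplus k^{\nu}\to\H^2(X,A/\ms O_X),$$
where $\nu$ is the number of balanced nodes. The morphism $\Phi$ is an
isomorphism if and only if $\nu=0$ and $\H^0(D_i,\ms O_{D_i}(D_i))=0$ for every
$i$.
\end{thm}
\begin{proof}
Every flat deformation of $A$ over $k[\eps]$ is a na\"\i ve family. By
Proposition \ref{P:ff}, the sheaf of infinitesimal automorphisms of the trivial
deformation is $\pi_\ast(\ms A/\ms O)=A/\ms O_X$. The usual local-to-global
sequence is therefore
$$0\to\H^1(X,A/\ms O_X)\to T_A\NMO^\alpha\to\H^0(X,\ms T^1)\to
\H^2(X,A/\ms O_X).$$
Its first term is $\H^1(\ms X,\ms A/\ms O)=T_{\ms A}\BLT^\alpha$, and Proposition
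\ref{P:T1} computes the third. For the algebra of Lemma \ref{L:unobstructed}, the
cokernel of $d\Phi$ is all of $\H^0(X,\ms T^1)$. So the condition is necessary.

Assume that it holds. It then holds over every algebraically closed extension $K$
of $k$. By Theorem \ref{T:main}, we must show that the ideal of a closed
subscheme vanishes, and this can be checked on Artinian quotients of local rings,
after a faithfully flat extension. So it suffices to lift a na\"\i ve family
$A_\Lambda$ over a local Artinian $K$-algebra $\Lambda$ with residue field $K$.
We use induction on the length, starting from Proposition \ref{P:field}. Let
$\Lambda\to\Lambda_0$ have kernel of length $1$, and write
$A_{\Lambda_0}=\pi_\ast\ms A_0$.

Over an affine open $V\subset X_K$, the stack $\ms X_K$ has no higher
quasi-coherent cohomology. So $\ms A_0$ has a lift $\ms A_V$ to $\Lambda$, unique
up to isomorphism. The two lifts $A_\Lambda|_V$ and $\pi_\ast\ms A_V$ of
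$A_{\Lambda_0}|_V$ differ by a section of $\ms T^1$ over $V$. By uniqueness these
sections glue to a global section, which is zero by assumption. Thus
$A_\Lambda|_V\cong\pi_\ast\ms A_V$ for every $V$. By Proposition \ref{P:ff}, the
$\ms A_V$ glue to a blt family with pushforward $A_\Lambda$.
\end{proof}

For example, $\Phi$ is never an isomorphism for a ramified class of this kind on
$\P^2$. A class ramified along a smooth plane cubic gives an isomorphism after
blowing up ten distinct points of the cubic.

\subsection{Proof that the na\"\i ve stack need not be algebraic}

\begin{prop}\label{P:nonalgebraic}
Suppose that $D_1$ is the special fibre of a non-constant relative effective
divisor $D_1'\subset X_{k[[t]]}$. Then $\NMO^\alpha$ is not an algebraic stack.
\end{prop}
\begin{proof}
The divisor $D_1'+\sum_{i>1}D_i$ is relatively snc. Its root construction $\ms X'$
is a smooth proper deformation of $\ms X$ over $k[[t]]$. The algebra of Lemma
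\ref{L:unobstructed} deforms to all orders on $\ms X'$, and Grothendieck's
existence theorem gives an Azumaya algebra on $\ms X'$. Let $A'$ be its
pushforward to $X_{k[[t]]}$. Every reduction of $A'$ modulo $t^r$ is a na\"\i ve
family, since it has only one fibre.

Formal objects of an algebraic stack are effective. So if $\NMO^\alpha$ were
algebraic, these reductions would come from an object of $\NMO^\alpha(k[[t]])$,
necessarily isomorphic to $A'$. But along the generic fibre of $D_1'$, the order
$A'$ is standard of index $e_1>1$, and $\alpha$ is unramified there. So the
geometric generic fibre of $A'$ is not a maximal order of class $\alpha$.
\end{proof}

This applies to every ramified terminal class with snc ramification on $\P^2$,
and to the example of \cite[\S5.5]{KL}.

\section{The compactification and its virtual class}\label{sec:virtual}

\subsection{Twisted sheaves on smooth models}

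We now carry out for smooth models the construction sketched in \cite[\S6]{KL},
which follows \cite{L09}. Let $k=\mathbf C$ and $d=2$. Let $S$ be smooth and
quasi-projective, and let $X\to S$ be projective. Fix
$\overline\alpha\in\H^2(\ms X,\m_n)$ lifting $\alpha$, and assume that $\alpha$
has index $n$ on every geometric fibre, so that our orders lie in division
algebras.

Let $\BLT^{\overline\alpha}\subset\Az$ be the open and closed substack of
algebras whose class in $\R^2f_\ast\m_n$ is $\overline\alpha$. When $S$ is a
point, $\BLT^\alpha$ is the disjoint union of finitely many such stacks. Let
$\ms G\to\ms X$ be a $\m_n$-gerbe of class $\overline\alpha$, and let $\Sh$ be
the stack of flat families of torsion free $\ms G$-twisted sheaves of rank $n$
with trivialized determinant.

\begin{prop}\label{P:proper}
The stack $\Sh$ is a $\m_n$-gerbe over a scheme $\mathrm{Sh}$ whose connected
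components are projective over $S$.
\end{prop}
\begin{proof}
The stack $\ms G$ is smooth with quasi-projective coarse space, so it has a
generating vector bundle \cite[\S\S4--5]{Kresch2}. Let $\ms E$ be its summand of
weight $1$, and put $\Lambda=\pi_\ast\send(\ms E)$. The functor
$F\mapsto\pi_\ast\shom(\ms E,F)$ is an equivalence from twisted sheaves to
$\Lambda$-modules, compatible with flatness and base change. This can be checked
\'etale locally on $X$, where $\ms E$ is a progenerator.

Because $\alpha$ has index $n$, a non-zero subsheaf of a torsion free twisted
sheaf of rank $n$ also has rank $n$. So all the corresponding $\Lambda$-modules
are stable. By \cite[Theorem 4.7]{Simpson}, those with a fixed Hilbert polynomial
have a quasi-projective moduli scheme, which \'etale locally carries a universal
family.

This scheme is proper over $S$, as in \cite{HS}. Indeed, let $F_\eta$ be such a
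sheaf over the fraction field of a discrete valuation ring with uniformizer $t$.
Extend its reflexive hull to a reflexive sheaf $F'$, and put $F=F_\eta\cap F'$.
Then $F$ is flat, and $F/tF$ embeds in the torsion free sheaf $F'/tF'$. This is
the required extension.

Finally, triviality of the determinant on fibres defines a closed subscheme, and
choosing a trivialization reduces the automorphism group from $\G_m$ to $\m_n$.
\end{proof}

\subsection{The virtual class}

The group stack $\mathbf M=\Hom_S(\ms X,\B\m_n)$ acts on $\Sh$ by tensor product.
It is a $\m_n$-gerbe over the finite \'etale group scheme $H=\R^1f_\ast\m_n$. Put
$$\overline{\BLT}{}^{\overline\alpha}=\Sh/\mathbf M=[\mathrm{Sh}/H].$$

\begin{thm}\label{T:virtual}
The stack $\overline{\BLT}{}^{\overline\alpha}$ is Deligne--Mumford, its
connected components are proper over $S$, and it contains
$\BLT^{\overline\alpha}$ as an open substack. It has a perfect obstruction theory
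relative to $S$, whose restriction to $\BLT^{\overline\alpha}$ is dual to
$\R f_\ast(\ms A/\ms O)[1]$. The resulting virtual fundamental class restricts to
the virtual class of each fibre. In particular, this applies to maximal orders in
any division algebra with log terminal class on a normal projective complex
surface.
\end{thm}
\begin{proof}
The first two assertions follow from Proposition \ref{P:proper}. An Azumaya
algebra of class $\overline\alpha$ is, \'etale locally on the base, of the form
$\send(F)$ with $F\in\Sh$ locally free. By the Skolem--Noether theorem, the
choices of $F$ form a torsor under $\mathbf M$. So the quotient of the locally
free locus is $\BLT^{\overline\alpha}$, as in \cite[\S6]{KL}.

Consider the derived stack of perfect complexes on $\ms G/S$. Take the open
substack of torsion free twisted sheaves of rank $n$, and let $\R\Sh$ be the
fibre of the determinant over $\ms O$. It has a cotangent complex and an
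obstruction theory, and its truncation $\Sh$ is algebraic. So it is a derived
Deligne--Mumford stack \cite[Appendix C]{TV}. The differential of the determinant
is the trace \cite[\S3]{STV}. Hence the relative tangent complex at a sheaf $F$
on $\ms X_s$ is
$$\R\Gamma(\ms X_s,\R\shom(F,F)_0)[1],$$
where the subscript denotes the traceless part. Since $F$ is simple and $\ms X_s$
is a smooth proper surface, this has cohomology only in degrees $0$ and $1$. Thus
$\R\Sh$ is quasi-smooth over $S$.

The group stack $\mathbf M$ is \'etale over $S$ and acts on $\R\Sh$. So the
quotient is also quasi-smooth, with the same tangent complexes. Its truncation
therefore has a relative perfect obstruction theory \cite[\S1]{STV}, of the
stated form on the locally free locus. A relative perfect obstruction theory
gives a virtual class compatible with Gysin pullback to the fibres
\cite[\S7]{BF}, \cite{Kresch1}.
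\end{proof}

\begin{remark}
As in \cite{KL}, we do not claim that the open substack is dense. At a maximal
order $A$ the virtual dimension is $\chi(\ms O_X)-\chi(A)$, and by Theorem
\ref{T:main} the geometric points of $\BLT^\alpha$ are exactly the maximal orders
of class $\alpha$.
\end{remark}

\end{document}
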